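\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\n}{\nabla}
\newcommand{\nor}{\vec{n}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Short proofs of rigidity for homogeneous 3D Euler flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give simpler proofs of Shvydkoy's rigidity results for steady 3D Euler
flows that are homogeneous of degree $-\al$. For $\al\le2$, a flow with
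constant Bernoulli function is shown to be irrotational by inspecting the
maximum of one scalar function. A flow tangent to spheres is shown to be a pure
rotation by rescaling it to a Killing field. The exclusion of axisymmetric
solutions follows from these two facts, and the absence of anomalous energy
flux from a single divergence identity. All the results are obtained for
$C^1$-solutions.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the steady Euler system
\begin{equation}\label{e:ES}
V\cdot\n V+\n P=0,\qquad \diver V=0 \qquad\text{in }\R^3\setminus\{0\},
\end{equation}
and its scale invariant solutions
\begin{equation}\label{e:VP}
V=|x|^{-\al}(v+f\nor),\qquad P=|x|^{-2\al}p,\qquad \al\in\R.
\end{equation}
In this formula $\nor=x/|x|$, while $f,p$ are functions and $v$ is a tangent
field on $\Sph$. We speak of a $C^k$-solution if $v,f,p\in C^k(\Sph)$.
Throughout, \emph{solution} means a $C^1$-solution with $V\not\equiv0$. The
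Bernoulli function is
\[
B=|V|^2+2P=|x|^{-2\al}H,\qquad H=|v|^2+f^2+2p .
\]
It is constant exactly when $H=0$, or when $\al=0$ and $H$ is constant.

Such flows are inviscid counterparts of the Landau jets, see \cite{Sv}, and for
$\al=\frac23$ they model a point singularity of Onsager-critical strength.
Following the planar study \cite{LS}, Shvydkoy \cite{Shv} proved that in space
they are very rigid. His main result is spread over several propositions, and
consists of the following statements.
\begin{itemize}
\item[(A)] For $\al\le2$, a $C^2$-solution is irrotational if and only if $B$
is constant. Irrotational solutions have $\al\in\Z\setminus\{1\}$ and come from
spherical harmonics \cite[Propositions 3.1, 3.2]{Shv}.
\item[(B)] A solution with $f=0$ is a pure rotation about an axis, and has
$\al\le-1$ \cite[Proposition 4.1]{Shv}.
\item[(C)] No solution has $\al=1$, and no axisymmetric $C^2$-solution has
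$0<\al<2$ \cite[Propositions 2.1, 5.1]{Shv}.
\item[(D)] For $\al=\frac23$ the energy flux at the singularity is zero
\cite[Section 6]{Shv}.
\end{itemize}
We prove all four directly from \eqref{e:ES}. The principal simplifications
concern the two classification theorems (A) and (B). The explicit examples of
\cite{Shv}, and its description of axisymmetric flows with constant $p$, are
not revisited.

The hard range in (A) is $\al<1$. There the original argument uses the
vorticity equation to integrate high even powers of the radial vorticity $\om$,
then derives an eigenvalue problem for $f$, and concludes from the nodal
structure of spherical harmonics. Abe \cite[Theorem 2.5]{Abe} gives a proof,
also for $C^2$-solutions, by way of the proportionality factor between
vorticity and velocity. He shows as well that the bound $\al\le2$ is sharp for
$C^1$-solutions. In Proposition~\ref{p:beltrami} we only look at a point where
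$|f\om|$ is largest. The identity we evaluate there is equivalent to the lowest
member of the family integrated in \cite{Shv}; what is new is its pointwise
use. A short supplement, Remark~\ref{r:C1}, lowers the regularity in (A) and
(C) to $C^1$.

The only proof of (B) we know is the original one. It locates a closed geodesic
among the orbits of $v$, shows from the vorticity equation that vortex lines
are geodesics, builds coordinates out of them, and integrates the resulting
ODE. Proposition~\ref{p:rot} replaces these steps with linear algebra. We
multiply $V$ by the power of $|V|$ that makes it homogeneous of degree one. The
strain matrix of the new field has zero trace and two independent null vectors,
so it vanishes. Multiplying a flow by a function of a transported pressure is
Gavrilov's device \cite{Gav}, see also \cite{CLV}. For analytic flows with
transported pressure in bounded domains, a Killing symmetry was recently
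obtained in \cite{PS} by a different and much longer analysis.

For $\al=1$ we claim nothing new. We include the short argument of Abe, Sato
and Xie \cite{ASX} to keep the text self-contained; weak solutions in this
scaling are treated in \cite{BC}. In the axisymmetric case we keep the first
integral found in \cite{Shv} and let Proposition~\ref{p:rot} do the rest. For
(D), a small change of exponent replaces the passage in \cite{Shv} from
polynomials in $H$ to analytic functions of $H$ and on to a cutoff.

\section{Equations on the sphere}
Write the vorticity as $\Om=\curl V=|x|^{-\al-1}(u+\om\nor)$, with $u$ tangent
to $\Sph$. From \eqref{e:ES} and the relations $x\cdot\n V=-\al V$,
$x\cdot\n P=-2\al P$ we have
\begin{subequations}
\begin{align}
V\times\Om&=\tfrac12\n B,\label{b1}\\
\n(x\cdot V)&=(1-\al)V+x\times\Om,\label{b2}\\
V\cdot\n(x\cdot V)&=|V|^2+2\al P=\al B+(1-\al)|V|^2.\label{b3}
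\end{align}
\end{subequations}
On $\Sph$, the equations $\diver V=0$, $\diver\Om=0$, \eqref{b3} and
$V\cdot\n B=0$ become, in this order,
\begin{subequations}\label{s}
\begin{align}
\diver v&=(\al-2)f,\label{s1}\\
\diver u&=(\al-1)\om,\label{s2}\\
v\cdot\n f&=\al H+(1-\al)|v|^2,\label{s3}\\
v\cdot\n H&=2\al fH,\label{s4}
\end{align}
\end{subequations}
see the Appendix. Operators applied to spherical quantities are those of
$\Sph$. For $C^1$-solutions \eqref{s2} holds weakly.

\begin{proposition}\label{p:one}
No solution has $\al=1$.
\end{proposition}
\begin{proof}[Proof, after \cite{ASX}]
Let $\al=1$ and $h=H-f^2$. By \eqref{s}, $v\cdot\n h=0$ and $\diver(fv)=h$.
Thus $\diver(hfv)=h^2$, and integration gives $h=0$. Now $v\cdot\n f=f^2$, and
looking at the maximum of $|f|$ we get $f=0$, hence $H=0$.

By \eqref{b1} and \eqref{b2}, $\Om$ is parallel to both of the orthogonal
vectors $V$ and $x$. So $V=0$ on the open set $\{\Om\ne0\}$, which must
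therefore be empty. Since $\R^3\setminus\{0\}$ is simply connected, $V=\n\Phi$,
and $\int|v|^2d\sigma=-\int\Phi\diver v\,d\sigma=0$. Thus $V\equiv0$.
\end{proof}

From now on $\al\neq1$.

\section{Irrotational solutions}
We begin with the easy half of (A).

\begin{proposition}\label{p:harm}
If $\Om=0$, then $B$ is constant, $\al\in\Z\setminus\{1\}$, and
$(1-\al)v=\n f$, where $f$ is a spherical harmonic of degree
$\max\{1-\al,\al-2\}$.
\end{proposition}
\begin{proof}
By \eqref{b1}, $B$ is constant. By \eqref{b2}, $(1-\al)V$ is the gradient of
$x\cdot V=|x|^{1-\al}f$. This function is therefore harmonic and non-zero. So
$f$ is a spherical harmonic of some degree $l$, and $1-\al$ equals $l$ or
$-l-1$.
\end{proof}

\begin{proposition}\label{p:beltrami}
Let $\al\le2$. Every $C^2$-solution with constant $B$ is irrotational.
\end{proposition}
\begin{proof}
Since $\al H=0$, equation \eqref{s3} reads
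\begin{equation}\label{e:mono}
v\cdot\n f=(1-\al)|v|^2.
\end{equation}
This quantity is non-negative. For $\al<1$ that is clear. For $1<\al\le2$,
integration as in \cite{Shv} gives
$(2-\al)\int f^2d\sigma=(1-\al)\int|v|^2d\sigma$, so that $v=0$.

By \eqref{b1}, $V$ and $\Om$ are parallel. Hence $f\Om=\om V$ on $\Sph$, and in
particular $fu=\om v$. Take the divergence of $f\om v=f^2u$ using \eqref{s1}
and \eqref{s2}:
\begin{equation}\label{e:key}
v\cdot\n(f\om)=f^2\om+2fu\cdot\n f=\om\,(f^2+2v\cdot\n f).
\end{equation}
The left side vanishes at a maximum point of $|f\om|$, and the right side is
non-zero wherever $f\om\ne0$. Therefore $f\om\equiv0$, and $f^2\Om=f\om V=0$ on
$\Sph$.

On the open subset of $\Sph$ where $\Om\ne0$ we thus have $f=0$, and then $v=0$
by \eqref{e:mono}. So $V$ vanishes on the open cone $\{\Om\ne0\}$, and so does
its curl. This cone is therefore empty.
\end{proof}

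Statement (A) is now proved. The next remark serves only to strengthen it.

\begin{remark}\label{r:C1}
Proposition~\ref{p:beltrami} holds for $C^1$-solutions. It suffices to justify
\eqref{e:key} with the left side read as the derivative of the continuous
function $g=f\om$ along orbits of $v$. By the weak form of \eqref{s2}, the field
$gv=f^2u$ has the continuous weak divergence $k=2fu\cdot\n f+(\al-1)f^2\om$.
Let $T_t$ be the flow of $v$ and $J_t=\exp\int_0^t(\diver v)\circ T_s\,ds$ its
Jacobian. For $\zeta\in C^1(\Sph)$, the function $\zeta_t=\zeta\circ T_{-t}$
solves $\partial_t\zeta_t=-v\cdot\n\zeta_t$, so
$\frac{d}{dt}\int g\zeta_t\,d\sigma=\int k\zeta_t\,d\sigma$. Integrate in $t$
and change variables. As $\zeta$ is arbitrary,
\[
(g\circ T_t)J_t=g+\int_0^t(k\circ T_s)J_s\,ds\qquad\text{everywhere on }\Sph .
\]
Hence $\frac{d}{dt}\big|_{t=0}\,g\circ T_t=k-g\diver v$, which is
\eqref{e:key}.
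\end{remark}

\section{Rotational solutions}
The pure rotation associated with a vector $\xi\in\R^3\setminus\{0\}$ is
\begin{equation}\label{e:rot}
V=\frac{\xi\times x}{|\xi\times x|^{\al+1}},\qquad
P=-\frac{1}{2\al\,|\xi\times x|^{2\al}} .
\end{equation}
For $\al\le-1$ it is a solution with $f=0$. We prove (B) under a weaker
hypothesis, which costs nothing and is used in the next section.

\begin{proposition}\label{p:rot}
Suppose that a solution has $f\equiv0$ or, more generally, that $fH\equiv0$ and
$\al H\not\equiv0$. Then it is given by \eqref{e:rot}, and $\al\le-1$.
\end{proposition}
\begin{proof}
If $f\equiv0$, then $\al H=(\al-1)|v|^2\not\equiv0$ by \eqref{s3}, so the second
hypothesis is indeed more general. It implies $\al\ne0$.

Let the open cone $K$ be a connected component of $\{B\ne0\}$. In $K$ we have
$x\cdot V=0$, so \eqref{b3} gives
\begin{equation}\label{e:PB}
2\al P=-|V|^2,\qquad \al B=(\al-1)|V|^2 .
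\end{equation}
Thus $V\ne0$ in $K$ and $V=0$ on $\partial K\setminus\{0\}$. In $K$, the Euler
equation and the law $V\cdot\n B=0$ turn into
\[
\al\,V\cdot\n V=|V|\,\n|V|,\qquad V\cdot\n|V|=0 .
\]
Set $W=|V|^{-1-1/\al}\,V$ in $K$. This field is orthogonal to $x$, has length
$|V|^{-1/\al}$, and is homogeneous of degree one. Because $|V|$ is constant on
streamlines, $\diver W=0$ and
\[
W\cdot\n W=|V|^{-2-2/\al}\,V\cdot\n V=\tfrac1\al|V|^{-1-2/\al}\,\n|V|
=-\tfrac12\n|W|^2 .
\]
The symmetric matrix $S_{ij}=\partial_iW_j+\partial_jW_i$ therefore satisfies
\begin{align*}
SW&=W\cdot\n W+\tfrac12\n|W|^2=0,\\
Sx&=x\cdot\n W+\n(x\cdot W)-W=0,\\
\tr S&=2\diver W=0.
\end{align*}
Two eigenvalues of $S$ vanish by the first two lines, and the third by the last
line. So $S=0$, that is, $W$ is a Killing field. By the classical identity
$2\partial_i\partial_jW_k=\partial_iS_{jk}+\partial_jS_{ik}-\partial_kS_{ij}$,
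valid in distributions, $\n W$ is a constant antisymmetric matrix in $K$. Hence
$W=x\cdot\n W=\xi\times x$ for some $\xi\ne0$, and $K$ misses the axis $\R\xi$.
Since $V=|W|^{-\al-1}W$, this and \eqref{e:PB} prove \eqref{e:rot} in $K$.

The speed $|V|=|\xi\times x|^{-\al}$ cannot tend to zero at a point off the
axis, so $K$ has no boundary there. Thus $K=\R^3\setminus\R\xi$. Finally, the
speed must be Lipschitz near $x=\xi$, which for $\al\ne0$ forces $\al\le-1$.
\end{proof}

\section{Axisymmetric solutions}
Let $\phi$ be the polar angle and $\theta$ the azimuth. A solution is
axisymmetric if $v=a\vec e_\phi+b\vec e_\theta$ and $a,b,f,p$ depend only on
$\phi$. The function $\psi=a\sin\phi$ tends to zero at both poles, and
\eqref{s1}, \eqref{s4} become
\begin{equation}\label{e:axi}
\psi'=(\al-2)f\sin\phi,\qquad \psi H'=2\al fH\sin\phi .
\end{equation}

\begin{proposition}\label{p:axi}
Axisymmetric solutions with $0\le\al\le2$ are irrotational. In particular, none
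has $0<\al<2$.
\end{proposition}
\begin{proof}
By Propositions~\ref{p:harm} and \ref{p:beltrami} (and Remark~\ref{r:C1}, if
the solution is only $C^1$), it is enough to show that $B$ is constant.

Let $0<\al\le2$. We claim that $\psi=0$ wherever $H\ne0$. For $\al=2$ this is
clear, as $\psi'=0$. For $\al<2$, take a maximal subinterval of $(0,\pi)$ on
which $H\ne0$. By \eqref{e:axi}, $|H|^{(2-\al)/(2\al)}\psi$ is constant on it.
At an endpoint either $H$ or $\psi$ tends to zero, so the constant is zero,
which proves the claim. The second equation in \eqref{e:axi} now gives
$fH\equiv0$. Since $\al>0$, Proposition~\ref{p:rot} leaves only $H\equiv0$.

Let $\al=0$. On an interval where $H'\ne0$ we would have $\psi=f=0$ by
\eqref{e:axi}, then $v=0$ by \eqref{s3}, and then $H'=0$ by \eqref{b1}. So $H$
is constant.
\end{proof}

Together with Proposition~\ref{p:one} this proves (C).

\section{Energy flux in the Onsager-critical case}
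The energy flux through the unit sphere is $\frac12\int fH\,d\sigma$. It
vanishes together with all the higher moments.

\begin{lemma}\label{l:flux}
For every $\al$ and every integer $n\ge1$ we have
$\int_{\Sph}fH^n\,d\sigma=0$. If $\al\ne2$, this also holds for $n=0$.
\end{lemma}
\begin{proof}
For $n\ge1$ and $\varepsilon>0$, equations \eqref{s1} and \eqref{s4} give
\[
\diver\big(H^n|H|^\varepsilon v\big)
=\big(2\al(n+\varepsilon)+\al-2\big)\,fH^n|H|^\varepsilon .
\]
The coefficient vanishes for at most one $\varepsilon$. Hence
$\int fH^n|H|^\varepsilon d\sigma=0$ for all small $\varepsilon>0$, and we let
$\varepsilon\to0$. For $n=0$ integrate \eqref{s1}.
\end{proof}

In \cite{Shv}, statement (D) is expressed through the work of the force created
by cutting the solution off at large distances. The choice of cutoff does not
matter.

\begin{corollary}
Let $\al=\frac23$ and $\bar V,\bar P\in C^1(\R^3\setminus\{0\})$. Suppose that
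$\bar V$ is divergence-free, has bounded support and equals $V$ near the origin,
and that $\bar P-P$ extends across the origin as a $C^1$ function. Then the
force $F=\bar V\cdot\n\bar V+\n\bar P$ does no work:
$\int_{\R^3}F\cdot\bar V\,dx=0$.
\end{corollary}
\begin{proof}
Near the origin $F=\n(\bar P-P)$ is bounded, so $F\cdot\bar V$ is integrable.
It is the divergence of $(\frac12|\bar V|^2+\bar P)\bar V$. For small $\delta$,
\[
\int_{|x|>\delta}F\cdot\bar V\,dx
=-\frac12\int_{\Sph}fH\,d\sigma-\int_{|x|=\delta}(\bar P-P)\,V\cdot\nor\,d\sigma .
\]
The first term is zero by Lemma~\ref{l:flux}, and the second is
$O(\delta^{4/3})$.
\end{proof}

\section{Appendix: restriction to the sphere}
Let $X=|x|^{k}(X_\tau+X_n\nor)$ and $G=|x|^mg$, where $X_\tau$ is a tangent
field and $X_n,g$ are functions on $\Sph$. At $|x|=1$, polar coordinates give
\[
\diver_{\R^3}X=\diver_{\Sph}X_\tau+(k+2)X_n,\qquad
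X\cdot\n_{\R^3}G=X_\tau\cdot\n_{\Sph}g+mX_ng .
\]
The first formula with $X=V$ and $X=\Om$ yields \eqref{s1} and \eqref{s2}. The
second, with $X=V$ and $G=|x|^{1-\al}f$ or $G=|x|^{-2\al}H$, yields \eqref{s3}
and \eqref{s4}. For a $C^1$-solution, $\Om$ is continuous and weakly
divergence-free. Test it against the gradient of $\eta(|x|)\zeta(x/|x|)$, where
$\eta\in C_c^\infty(0,\infty)$ and $\zeta\in C^1(\Sph)$, and integrate by parts
in $|x|$. The result is
$\int u\cdot\n\zeta\,d\sigma=(1-\al)\int\om\zeta\,d\sigma$, which is the weak
form of \eqref{s2}.

\begin{thebibliography}{9}

\bibitem{Abe} K.~Abe, \emph{Existence of homogeneous Euler flows of degree
$-\alpha\notin[-2,0]$}, arXiv:2305.05987.

\bibitem{ASX} K.~Abe, N.~Sato, and C.~Xie, \emph{Minus one homogeneous Euler
flows are geodesible}, arXiv:2606.18655.

\bibitem{BC} T.~Binz and M.~P.~Coiculescu, \emph{Homothetic self-similar
solutions to the incompressible Navier--Stokes equations}, arXiv:2607.12159.

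\bibitem{CLV} P.~Constantin, J.~La, and V.~Vicol, \emph{Remarks on a paper by
Gavrilov: Grad--Shafranov equations, steady solutions of the three dimensional
incompressible Euler equations with compactly supported velocities, and
applications}, Geom. Funct. Anal. \textbf{29} (2019), 1773--1793.

\bibitem{Gav} A.~V.~Gavrilov, \emph{A steady Euler flow with compact support},
Geom. Funct. Anal. \textbf{29} (2019), 190--197.

\bibitem{LS} X.~Luo and R.~Shvydkoy, \emph{2D homogeneous solutions to the
Euler equation}, Comm. Partial Differential Equations \textbf{40} (2015),
1666--1687.

\bibitem{PS} D.~Peralta-Salas and R.~Slobodeanu, \emph{A symmetry theorem for
localizable steady solutions of the 3D Euler equations}, arXiv:2606.13462.

\bibitem{Shv} R.~Shvydkoy, \emph{Homogeneous solutions to the 3D Euler system},
Trans. Amer. Math. Soc. \textbf{370} (2018), 2517--2535; arXiv:1510.03378.

\bibitem{Sv} V.~\v{S}ver\'ak, \emph{On Landau's solutions of the Navier--Stokes
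equations}, J. Math. Sci. \textbf{179} (2011), 208--228.

\end{thebibliography}

\end{document}
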